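\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bT}{\overline{T}}

\title{A Short Proof That Compact Metric Spaces Embed Isometrically into the Gromov--Hausdorff Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the Gromov--Hausdorff space. Fukano proved that $\M$ contains an isometric copy of every nonempty compact metric space $K$, and that for $D=\diam K>0$ the copy can be realized by metrics of diameter at most $76D$ on one Cantor space. We give a short proof of this theorem, with the bound $38D$. The metrics are read off from a binary tree of subsets of $K$, colored with five colors: adjacent vertices record the least distance from a given point to their subsets, and all other pairs record the greatest. A correspondence of too small a distortion must then follow a branch of the tree vertex by vertex, which gives the exact lower bound.
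\end{abstract}

\section{Introduction}

Let $(\M,\dGH)$ be the Gromov--Hausdorff space, whose points are the nonempty compact metric spaces taken up to isometry. Iliadis--Ivanov--Tuzhilin \cite{IIT} showed that $\M$ contains an isometric copy of each finite metric space, and recorded Iliadis's question of whether the same holds for compact spaces. Byakuno \cite{Byakuno} treated $\ell^\infty$-products with summable diameter bounds. When noncompact representatives are admitted, embeddings exist for all bounded metric spaces, by Ivanov--Tuzhilin \cite{ITclass}, and even for all extended metric spaces, by Fukano \cite{FukanoExtended}.

Fukano \cite[Theorem~1.1]{Fukano} answered Iliadis's question affirmatively. His proof places a rigid finite metric at each level of a covering tree and assembles these metrics at scales matched to the covers. The lower bound rests on a rigidity lemma for pairs of correspondences, which produces a permutation at each level and shows it to be trivial.

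A second proof of embeddability is contained in Fukano's characterization of the bounded subspaces of $\M$ \cite{FukanoBounded}. There, inclusions between subsets are represented by homomorphisms between unions of $3$-colored cycles, whose lengths are built from distinct primes. An inverse system of such graphs yields finite metric spaces, and the embedding is obtained from Gromov's compactness theorem and a diagonal argument. That proof gives representatives of diameter at most $16$ times that of the given space, but does not present them as metrics on a fixed Cantor space.

Our aim is a simpler proof of the full statement of \cite[Theorem~1.1]{Fukano}. The constant $76$ found there becomes $38$; we have not tried to optimize it.

\begin{theorem}[Main theorem]\label{thm:main}
Every nonempty compact metric space $(K,d)$ admits an isometric embedding into $(\M,\dGH)$. If $D:=\diam K>0$, the embedding can be taken of the form $x\mapsto[(\Omega,\rho_x)]$, where $\Omega$ is a Cantor space, every $\rho_x$ is a metric inducing the topology of $\Omega$, and $\diam_{\rho_x}(\Omega)\le38D$. In addition, for all $x,y\in K$,
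\begin{equation}\label{eq:main}
 \dGH\bigl((\Omega,\rho_x),(\Omega,\rho_y)\bigr)
 =d(x,y)
 =\frac12\sup_{p,q\in\Omega}|\rho_x(p,q)-\rho_y(p,q)|.
\end{equation}
\end{theorem}

In \cite{Fukano} the main theorem is deduced from a statement about Lipschitz functions, \cite[Theorem~1.2]{Fukano}. Here that statement comes out as a special case.

\begin{corollary}\label{cor:lip}
Let $K$ be a nonempty compact metric space, let $D>0$, and let $\cL_D(K)$ be the set of $1$-Lipschitz functions $K\to[0,D]$. There are a Cantor space $\Omega$ and metrics $\rho_f$, $f\in\cL_D(K)$, that induce its topology, have diameter at most $38D$, and satisfy
\[
 \dGH\bigl((\Omega,\rho_f),(\Omega,\rho_g)\bigr)
 =\lVert f-g\rVert_\infty
 =\frac12\sup_{p,q\in\Omega}|\rho_f(p,q)-\rho_g(p,q)|
 \qquad(f,g\in\cL_D(K)).
\]
\end{corollary}

The framework of our proof is due to Fukano. Coding $K$ by nested sets, storing the point $x$ in the distances between well-separated parts of a Cantor space, and arguing by induction along a branch all come from \cite{Fukano}. Recognizing color classes by constants added to their mutual distances, using distances from $x$ to the nested sets as weights, and turning a correspondence into a color-preserving graph homomorphism appear in \cite{FukanoBounded}.

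The new ingredient is the minimum--maximum rule \eqref{eq:weight}, which lets the covering tree itself serve as the only graph in the proof. Consider a branch whose sets shrink to $x$. For the parameter $x$, its edges have weight $0$. For another parameter $y$, every nonadjacent pair containing a vertex of the branch has weight at least $d(x,y)$. A correspondence of distortion less than $2d(x,y)$ must therefore match each step along the branch with a step to a neighbor, and the colors say which neighbor. This comparison has no error term, so no scales have to be matched. It also makes rigid finite spaces, auxiliary families of graphs, and limits in $\M$ unnecessary.

Section~\ref{sec:prelim} recalls the textbook facts that we use. Section~\ref{sec:tree} introduces the colored tree and its weights. In Section~\ref{sec:metrics} we turn the weights into metrics and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:lip}.

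\section{Preliminaries}\label{sec:prelim}

We put $[n]:=\{1,\dots,n\}$ and $S:=\{0,1\}^{\mathbb N}$. Finite sets carry the discrete topology and products carry the product topology. Any space homeomorphic to $S$ is called a \emph{Cantor space}.

\begin{definition}
Let $(X,d_X)$ and $(Y,d_Y)$ be metric spaces. A set $R\subseteq X\times Y$ that projects onto both factors is a \emph{correspondence}, and its \emph{distortion} is
\[
 \dis R:=\sup_{(p,q),(p',q')\in R}|d_X(p,p')-d_Y(q,q')|.
\]
\end{definition}

The next formula may be taken as the definition of $\dGH$.

\begin{proposition}[{\cite[Theorem~7.3.25]{BBI}}]\label{prop:gh}
If $X$ and $Y$ are nonempty compact metric spaces, then $2\dGH(X,Y)$ is the infimum of $\dis R$ over all correspondences $R\subseteq X\times Y$.
\end{proposition}

\begin{proposition}[{\cite[Theorems~4.18 and~7.4]{Kechris}}]\label{prop:cantor}
Let $X$ be a nonempty compact metrizable space.
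\begin{enumerate}
\item[\textup{(a)}] There is a continuous surjection $S\to X$.
\item[\textup{(b)}] If $X$ is zero-dimensional and has no isolated points, then it is a Cantor space.
\end{enumerate}
\end{proposition}

\section{Construction of the embedding I}\label{sec:tree}

Let $(K,d)$ be a compact metric space with $D:=\diam K>0$, and let $\pi:S\to K$ be a continuous surjection, as provided by Proposition~\ref{prop:cantor}(a).

\begin{definition}\label{def:tree}
Let $T$ be the binary tree of finite words in the letters $0,1$, rooted at the empty word $\varnothing$, and let $\bT:=T\cup S$ be the set of finite and infinite words. Two finite words are \emph{adjacent}, or \emph{neighbors}, if one arises from the other by appending a single letter. Infinite words have no neighbors. For $v\in\bT$, put
\[
 K_v:=\{\pi(s)\mid s\in S\text{ begins with }v\},
\]
so that $K_v=\{\pi(v)\}$ when $v$ is infinite.
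\end{definition}

Each $K_v$ is nonempty and compact, and $K_w\subseteq K_v$ if $w$ begins with $v$. Write $s|_n$ for the word formed by the first $n$ letters of $s\in S$. Since $\pi$ is continuous,
\begin{equation}\label{eq:shrink}
 \pi(s)\in K_{s|_n}\quad(n\ge0),
 \qquad
 \lim_{n\to\infty}\diam K_{s|_n}=0.
\end{equation}
Padding finite words with a symbol $*$ identifies $\bT$ with a closed subset of $\{0,1,*\}^{\mathbb N}$. Thus $\bT$ is compact, metrizable, and zero-dimensional. Finite words are isolated in $\bT$, and the words beginning with $s|_n$ form a neighborhood of $s\in S$.

We need a distance-two coloring of $T$, which the usual greedy procedure supplies.

\begin{lemma}\label{lem:color}
There is a coloring $\chi:T\to[5]$ such that the root is the only vertex of color $5$, and each vertex and its neighbors have pairwise distinct colors.
\end{lemma}

\begin{proof}
Give the root color $5$ and its children colors $1$ and $2$. Once a vertex and its parent are colored, at least two colors in $[4]$ are used by neither. Assign two such colors to the two children of that vertex.
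\end{proof}

\begin{definition}\label{def:weight}
For $x\in K$ and $v,w\in\bT$, define the \emph{weight}
\begin{equation}\label{eq:weight}
 k_x(v,w):=
 \begin{cases}
  \min\{d(x,z)\mid z\in K_v\cup K_w\},&\text{if $v$ and $w$ are adjacent},\\[2pt]
  \max\{d(x,z)\mid z\in K_v\cup K_w\},&\text{otherwise}.
 \end{cases}
\end{equation}
For $v,v'\in\bT$, set
\[
 e(v,v'):=\sup_{x\in K,\ w\in\bT}|k_x(v,w)-k_x(v',w)|.
\]
\end{definition}

The weights are symmetric in $v,w$ and lie in $[0,D]$, and $e$ is a pseudometric bounded by $D$. As a function of $x$, each weight is a minimum or a maximum of $1$-Lipschitz functions, so
\begin{equation}\label{eq:lip}
 |k_x(v,w)-k_y(v,w)|\le d(x,y).
\end{equation}

\begin{lemma}\label{lem:cont}
If $v_j\to v$ in $\bT$, then $e(v_j,v)\to0$.
\end{lemma}

\begin{proof}
Finite words are isolated, so we may assume that $v$ is infinite. Fix $n$ and put $u:=v|_n$. By \eqref{eq:shrink}, it suffices to show that
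\[
 |k_x(v,w)-k_x(v',w)|\le\diam K_u
 \qquad(x\in K,\ w\in\bT)
\]
whenever $v'$ begins with $v|_{n+1}$. Note that $K_v,K_{v'}\subseteq K_u$. If $w$ begins with $u$, then both weights are distances from $x$ to points of $K_u$, and the inequality follows. Otherwise $w$ is adjacent to neither $v$ nor $v'$, so both weights are maxima. They then differ by at most
\[
 \Bigl|\max_{z\in K_v}d(x,z)-\max_{z\in K_{v'}}d(x,z)\Bigr|\le\diam K_u.\qedhere
\]
\end{proof}

\section{Construction of the embedding II}\label{sec:metrics}

Fix a coloring $\chi$ as in Lemma~\ref{lem:color}. We compactify the colored tree by adding the infinite words in each of the colors $1,\dots,4$. An extra factor $S$ serves only to remove isolated points.

\begin{definition}\label{def:omega}
Put
\[
 X:=\{(v,\chi(v))\mid v\in T\}\cup(S\times[4])\subseteq\bT\times[5],
 \qquad
 \Omega:=X\times S.
\]
For $p=(v,i,t)\in\Omega$, we call $\hat p:=v$ the \emph{word} of $p$ and $c(p):=i$ its \emph{color}.
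\end{definition}

The space $X$ arises from the compact space $(\bT\times[4])\cup\{(\varnothing,5)\}$ by deleting some isolated points, so it is compact. Hence $\Omega$ is a Cantor space by Proposition~\ref{prop:cantor}(b). Choose any metric $\sigma\le D$ that induces its topology.

\begin{definition}\label{def:rho}
For $x\in K$ and $p,q\in\Omega$, put
\[
 \rho_x(p,q):=
 \begin{cases}
  \sigma(p,q)+2e(\hat p,\hat q),&c(p)=c(q),\\[2pt]
  4D\bigl(c(p)+c(q)\bigr)+2k_x(\hat p,\hat q),&c(p)\ne c(q).
 \end{cases}
\]
\end{definition}

Thus $\rho_x\le3D$ on pairs of equal color. On pairs of different colors with sum $j\in\{3,\dots,9\}$, the values of $\rho_x$ lie in the interval
\[
 J_j:=[4Dj,\ 4Dj+2D].
\]

\begin{lemma}\label{lem:metric}
Each $\rho_x$ is a metric that induces the topology of $\Omega$, and $\diam_{\rho_x}(\Omega)\le38D$.
\end{lemma}

\begin{proof}
The function $\rho_x$ is symmetric, vanishes exactly on the diagonal, and is at most $\max J_9=38D$. We check that $\rho_x(p,r)\le\rho_x(p,q)+\rho_x(q,r)$. If the three colors agree, this holds because $\sigma$ and $e$ satisfy the triangle inequality. If $c(q)$ differs from both $c(p)$ and $c(r)$, then
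\[
 \rho_x(p,q)+\rho_x(q,r)\ge4D\bigl(c(p)+c(r)\bigr)+8D\ge\rho_x(p,r).
\]
In the remaining case we may assume, by symmetry, that $c(p)=c(q)\ne c(r)$. Then
\[
 \rho_x(p,r)-\rho_x(q,r)
 =2k_x(\hat p,\hat r)-2k_x(\hat q,\hat r)
 \le2e(\hat p,\hat q)\le\rho_x(p,q).
\]

If $p_j\to p$ in $\Omega$, then $c(p_j)=c(p)$ for large $j$, and $\rho_x(p_j,p)\to0$ by Lemma~\ref{lem:cont}. So the identity $\Omega\to(\Omega,\rho_x)$ is a continuous bijection from a compact space to a metric space, and hence a homeomorphism.
\end{proof}

\begin{lemma}\label{lem:lower}
For $x,y\in K$, every correspondence $R$ between $(\Omega,\rho_x)$ and $(\Omega,\rho_y)$ satisfies $\dis R\ge2d(x,y)$.
\end{lemma}

\begin{proof}
Assume that $\dis R<2d(x,y)$; in particular, $\dis R<2D$. Choose $s\in S$ with $\pi(s)=x$ and put $v_n:=s|_n$, so that $x\in K_{v_n}$ for all $n\ge0$. For each $n$, choose a point $p_n\in\Omega$ with word $v_n$, and then a point $q_n$ with $(p_n,q_n)\in R$.

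We first show that $c(q_n)=c(p_n)$. If $c(p_m)\ne c(p_n)$, then $\rho_x(p_m,p_n)$ lies in $J_j$ for $j=c(p_m)+c(p_n)$. This interval is at distance at least $2D$ from $[0,3D]$ and from every other $J_i$. Since $\dis R<2D$, it follows that
\[
 c(q_m)+c(q_n)=c(p_m)+c(p_n).
\]
By Lemma~\ref{lem:color}, this applies to all three pairs among any three consecutive indices. Three numbers are determined by their pairwise sums, so $c(q_n)=c(p_n)=\chi(v_n)$ for every $n$.

The color terms in $\rho_y(q_n,q_{n+1})$ and $\rho_x(p_n,p_{n+1})$ are therefore equal. Also $k_x(v_n,v_{n+1})=0$, because these words are adjacent and $x\in K_{v_n}$. Consequently,
\begin{equation}\label{eq:step}
 2k_y(\hat q_n,\hat q_{n+1})
 =\rho_y(q_n,q_{n+1})-\rho_x(p_n,p_{n+1})
 \le\dis R<2d(x,y).
\end{equation}

We now show by induction that $\hat q_n=v_n$. The point $q_0$ has color $5$, so its word is the root $v_0$. Suppose that $\hat q_n=v_n$. If $\hat q_{n+1}$ were not adjacent to $v_n$, then $k_y(v_n,\hat q_{n+1})$ would be the maximum of $d(y,\cdot)$ over a set containing $x$, contrary to \eqref{eq:step}. So $\hat q_{n+1}$ is a neighbor of $v_n$. In particular it is a finite word, and $\chi(\hat q_{n+1})=c(q_{n+1})=\chi(v_{n+1})$. The neighbors of $v_n$ have distinct colors, whence $\hat q_{n+1}=v_{n+1}$.

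Finally, \eqref{eq:step} and the inclusion $K_{v_{n+1}}\subseteq K_{v_n}$ give, for every $n$,
\[
 \dis R\ge2k_y(v_n,v_{n+1})
 =2\min_{z\in K_{v_n}}d(y,z)
 \ge2d(x,y)-2\diam K_{v_n}.
\]
Letting $n\to\infty$ and using \eqref{eq:shrink}, we get $\dis R\ge2d(x,y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A one-point space can be sent to any point of $\M$. For $D>0$, take $\Omega$ and $\rho_x$ from Definitions~\ref{def:omega} and~\ref{def:rho}. Lemma~\ref{lem:metric} gives the assertions on topology and diameter. Apply Proposition~\ref{prop:gh}, using Lemma~\ref{lem:lower} for the lower bound and the identity correspondence for the upper bound:
\[
 2d(x,y)
 \le2\dGH\bigl((\Omega,\rho_x),(\Omega,\rho_y)\bigr)
 \le\sup_{p,q\in\Omega}|\rho_x(p,q)-\rho_y(p,q)|.
\]
The metrics $\rho_x$ and $\rho_y$ agree on pairs of equal color, and by \eqref{eq:lip} they differ by at most $2d(x,y)$ on all other pairs. Both inequalities are therefore equalities, which is \eqref{eq:main}.
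\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
With the uniform metric, $\cL_D(K)$ is compact by the Arzel\`a--Ascoli theorem. Its diameter is exactly $D$, since it contains the constant functions $0$ and $D$. Apply Theorem~\ref{thm:main} to this space.
\end{proof}

\end{document}
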